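\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathsf B}
\newcommand{\M}{\mathsf M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Or}{\mathrm O}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Bord}{\mathfrak{Bord}}
\newcommand{\FEmb}{\mathsf{FEmb}}
\newcommand{\Fun}{\mathcal F\mathrm{un}^{\otimes}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\hq}{/\!/}
\newcommand{\lab}{\langle\ell\rangle}
\DeclareMathOperator*{\hocolim}{hocolim}

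\title{Atiyah duality and the Freed--Hopkins conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grady's theorem, conjectured by Freed and Hopkins, that reflection positive invertible extended field theories are classified up to deformation by the Anderson dual of a Thom spectrum. The main observation is that the bordisms embedded in a $d$-manifold $W$ realize to the space of compactly supported maps $W\to S^d$. The Madsen--Tillmann spectrum then appears by Atiyah duality. The proof does not use the locality of extended field theories, the cobordism hypothesis, or the Galatius--Madsen--Tillmann--Weiss theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the classification of reflection positive invertible field theories up to deformation. Freed and Hopkins \cite{FH} showed that the topological theories account for the torsion in the Anderson dual of a bordism theory. They conjectured that theories depending on metrics and connections account for the whole group \cite[Conjecture~8.37]{FH}. Grady \cite{G} made the conjecture precise, using the geometric bordism category $\Bord_d^{\cS}$ of Grady--Pavlov \cite{GP1,GP3}, and proved it in the following form.

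\begin{theorem}\label{main1}
Let $H$ be a stable symmetry type and let $d\ge1$. The deformation space of reflection positive invertible $d$-dimensional extended field theories with smooth, differential or flat $H_d$-structure is equivalent to $\map(MTH,\Sigma^{d+1}I_{\ZZ(1)})$. In particular, the deformation classes of such theories are in bijection with
$$[MTH,\Sigma^{d+1}I_{\ZZ(1)}].$$
\end{theorem}

Here $MTH$ is the Thom spectrum of $H$ and $I_{\ZZ(1)}$ is the Anderson dual of the sphere. The central result of \cite{G} is the corresponding statement without reflection positivity.

\begin{theorem}\label{main2}
Let $d\ge0$ and let $\rho_d:H_d\to\Or(d)$ be any homomorphism from a compact Lie group. Let $\cS$ be one of the geometric structures $\cH_d$, $\cH_d^\nabla$, $\cH_d^{\rm fl}$ of smooth, differential or flat $H_d$-structures. Then
$$\Fun(\Bord_d^{\cS},\Sigma^dI_{\CC^\times})\simeq\map(\Sigma^dMTH_d,\Sigma^{d+1}I_{\ZZ(1)}),$$
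where $\Fun$ is the deformation space of symmetric monoidal functors and $I_{\CC^\times}$ is the smooth Brown--Comenetz dual of the sphere.
\end{theorem}

Grady reduces Theorem \ref{main2} to the flat case by means of the locality theorem of \cite{GP1}, the theorem of \cite{BBP} on concordance sheaves, and an h-principle argument. He takes the flat case from \cite{GP2}, where it is deduced from the geometric cobordism hypothesis. Theorem \ref{main1} then follows from \cite[Theorem~8.20]{FH}.

The proof given here uses none of these results. It has three steps.
\begin{enumerate}
\item A bordism embedded in a $d$-manifold $W$ is cut out by $d$ lists of functions. After realization the transversality conditions on these functions can be dropped, and each list collapses to one function. What remains is a map to $\RR^d$ with compact zero set, or equivalently a compactly supported map $W\to S^d$.
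\item By Atiyah duality, the spectrum of such maps is the Thom spectrum $\Sigma^dW^{-TW}$. Every geometric bordism category is a colimit of embedded ones, so this computes its spectrum for all geometric structures at once.
\item Positivity replaces the homotopy orbits of a reflection on a Stiefel manifold by its strict orbits. The orbit space is highly connected by a dimension count.
\end{enumerate}

The homotopy types of topological bordism categories were found by Galatius--Madsen--Tillmann--Weiss \cite{GMTW}, B\"okstedt--Madsen \cite{BM} and Schommer-Pries \cite{SP}. Dubey--Stehouwer \cite{DS} give a derivation from the cobordism hypothesis, and Ayala \cite{Ay} treats nonextended geometric bordisms. A geometric extended version, to be proved from the locality theorem, is announced in \cite{GP3}. Several of our tools are borrowed. The reduction to embedded bordisms and the use of stalks come from \cite{GP1}. Resolving by regular values goes back to \cite{MW,GMTW}, and partially defined maps with compact zero set were studied by Becker--Gottlieb \cite{BG}. The rescaling in Proposition \ref{three} is a variant of Grady's retraction of $\RR^d$ to the origin.

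From \cite{FH,G,GP1,GP3} we take only the objects that the theorems are about. Two definitions in \cite{G} need an adjustment, without which they cannot be used as printed: that of $I_{\CC^\times}$ (Remark \ref{rembc}) and that of positivity (Remarks \ref{remtwist} and \ref{remone}).

Section \ref{secsmooth} collects the standard facts about smooth sets that we need, and Section \ref{secstruct} recalls geometric structures and the bordism category. Steps (1) and (2) occupy Sections \ref{secdef} and \ref{secstable}. Section \ref{secmain} carries out step (3) and proves both theorems.

\section{Smooth sets and their deformation spaces}\label{secsmooth}

We work in the $\infty$-categories of spaces and spectra, and $\hq$ denotes a homotopy quotient. A \emph{smooth set}, \emph{space} or \emph{spectrum} is a presheaf of such objects on cartesian spaces and smooth maps. Its \emph{stalk} at $v\in V$ is the colimit of its values on neighborhoods of $v$. Its \emph{deformation object} is
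$$\B X=\hocolim_{[n]\in\Delta^{\rm op}}X(\Delta^n_e),\qquad \Delta_e^n=\{t\in\RR^{n+1}:\textstyle\sum t_i=1\}.$$
A \emph{$\B$-equivalence} is a map inverted by $\B$. If $X$ is also multisimplicial, we put $\|X\|=\hocolim_{\mathbf m}\B X_{\mathbf m}$. A \emph{smooth homotopy} is a map $X\times\RR\to Y$. We write homotopies with a parameter $t\in[0,1]$, to be composed with a smooth step function $\RR\to[0,1]$.

We use two standard facts.
\begin{itemize}
\item[(B1)] The functor $\B$ preserves colimits and finite products. It inverts smooth homotopy equivalences and stalkwise equivalences. It sends a manifold, or the presheaf of continuous maps into a topological space, to the underlying weak homotopy type. See \cite{Bu,ADH}.
\item[(B2)] Let $X'\subset X$ be sheaves of sets on all manifolds. Suppose that every $x\in X(V)$ which lies in $X'$ near a closed set $T\subset V$ is concordant to an element of $X'(V)$, by a concordance in $X(V\times\RR)$ that is constant over a neighborhood of $T$. Then $X'\to X$ is a $\B$-equivalence \cite[Proposition~2.18]{MW}.
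\end{itemize}

\begin{lemma}\label{convex}
Let $Y\to X$ be a surjection of smooth sets such that the two projections $Y\times_XY\to Y$ are smoothly homotopic over $X$. Then $Y\to X$ is a $\B$-equivalence.
\end{lemma}
\begin{proof}
The smooth set $X$ is the homotopy colimit of the \v Cech nerve of $Y\to X$. Applying the homotopy in each factor shows that every diagonal $Y\to Y\times_X\dots\times_XY$ is a smooth homotopy equivalence. So $\B$ sends the \v Cech nerve to the constant diagram on $\B Y$.
\end{proof}

\section{Geometric structures and the bordism category}\label{secstruct}

\subsection{Smooth, differential and flat $H_d$-structures}

Let $\FEmb_d$ be the category of submersions $p:W\to U$ with $d$-dimensional fibers over open subsets of cartesian spaces. Its morphisms are the smooth fiberwise open embeddings. Differentials, metrics and connections are always taken along the fibers. For us a \emph{geometric structure} is any presheaf of spaces on $\FEmb_d$.

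\begin{definition}[\cite{G}]
The structure $\cH_d$ assigns to $p$ the groupoid of principal $H_d$-bundles $P\to W$ with an isomorphism $\theta$ from $P\times_{\rho_d}\RR^d$ to the fiberwise tangent bundle. For $\cH_d^\nabla$ one adds a metric $g$, and a connection on $P$ that $\theta$ carries to the Levi-Civita connection of $g$. (One may also require $\theta$ to be an isometry. Nothing below is affected.) Finally, $\cH_d^{\rm fl}$ is the homotopy quotient of the presheaf represented by $\RR^d\to\RR^0$ by the presheaf of groups $p\mapsto C^\infty(U,H_d)$.
\end{definition}

For a geometric structure $\cS$, let $\iota^*\cS$ be the smooth space $V\mapsto\cS(\RR^d\times V\to V)$, and put
$$\Fr(\cS)=\B(\iota^*\cS).$$
The group $\Or(d)$ acts on $\Fr(\cS)$ through $\RR^d$, and $\Fr$ preserves colimits.

\begin{lemma}\label{frames}
Differentiation at the origin identifies $\Fr(p)$ with the fiberwise frame bundle of $p$.
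\end{lemma}
\begin{proof}
Restricting embeddings from $\RR^d$ to a ball about $0$ is a smooth homotopy equivalence. By (B1) we may therefore replace embeddings by their germs at $0$. Choose a metric on $W$. The germs $x\mapsto\exp(t^{-1}\exp^{-1}e(tx))$, with $\exp$ based at $e(0)$, deform a germ $e$ to the exponential of its derivative.
\end{proof}

A manifold is the homotopy colimit of the \v Cech nerve of any open cover. Hence $\Fr$ inverts \v Cech-local equivalences, and it does not matter whether $\cH_d^{\rm fl}$ is sheafified.

\begin{proposition}\label{three}
For $\cS=\cH_d$, $\cH_d^\nabla$ or $\cH_d^{\rm fl}$, there is an $\Or(d)$-equivariant equivalence $\Or(d)\hq H_d\to\Fr(\cS)$.
\end{proposition}
\begin{proof}
Bundles on $\RR^d\times V$ are trivial, so $\iota^*\cH_d^\nabla\simeq\mathcal A\hq\mathcal G$. Here $\mathcal G(V)=C^\infty(\RR^d\times V,H_d)$, and $\mathcal A(V)$ is the set of triples $(\theta,g,\omega)$ of a frame, a metric and a connection form satisfying
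$$(\rho_d)_*\omega=\theta^{-1}d\theta+\theta^{-1}\Gamma(g)\theta,$$
where $\Gamma(g)$ denotes the Christoffel symbols. Regard all three as arrays of functions of $x\in\RR^d$. The equation is preserved by the homotopy
$$\bigl(\theta(tx),\ g(tx),\ t\,\omega(tx)\bigr),\qquad t\in[0,1].$$
This retracts $\mathcal A$ onto the manifold of constant pairs $(\theta,g)$ with $\omega=0$. That manifold in turn deformation retracts onto $\Or(d)$, the orthogonal frames with the standard metric. Rescaling also retracts $\mathcal G$ onto $H_d$. So the equivariant inclusion $\Or(d)\hq H_d\to\mathcal A\hq\mathcal G$ is a $\B$-equivalence in each degree of the bar construction.

For $\cH_d$, omit $g$ and $\omega$. For $\cH_d^{\rm fl}$, we have $\mathcal G=H_d$ and $\mathcal A=\iota^*\RR^d$, and $\theta\mapsto\theta^{-1}$ is a $\B$-equivalence $\Or(d)\to\mathcal A$ by Lemma \ref{frames}.
\end{proof}

\subsection{Embedded bordisms}

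Fix $p:W\to U$. For a smooth map $b:V\to U$, write $W_V=V\times_UW$. A \emph{cut} on an open set $N\subset W_V$ is the partition of $N$ by the sign of a smooth function $f$ with $df\ne0$ wherever $f=0$. We write $C\le C'$ if $\{f\le0\}\subset\{f'\le0\}$. Let $\lab=\{*,1,\dots,\ell\}$ and $\mathbf m=([m_1],\dots,[m_d])$.

\begin{definition}[\cite{GP1,GP3}]\label{grid}
A \emph{cut grid} over $V$ consists of a map $b:V\to U$, an open set $N\subset W_V$, a locally constant labeling $N\to\{1,\dots,\ell\}$, and cuts $C^i_0\le\dots\le C^i_{m_i}$ on $N$ for each \emph{direction} $1\le i\le d$. In terms of defining functions $f^i_j$, its \emph{core} is
\begin{equation}\label{core}
K=\{w\in N: f^i_0(w)\ge0\ge f^i_{m_i}(w)\text{ for all }i\}.
\end{equation}
The core must be proper over $V$, and cuts from distinct directions must be fiberwise transverse. The grid must also be \emph{globular}: near each point of $K$ on a cut of direction $i$, we have $C^l_0=\dots=C^l_{m_l}$ for all $l>i$. Two grids are identified if they have the same $b$ and the same core, and agree near the core.
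\end{definition}

Cut grids form a smooth set $\mathsf E^p\lab_{\mathbf m}$. Simplicial operators delete and repeat cuts. Pointed maps change the labels and discard the part labeled $*$. The variant with isotopies is the smooth space $\mathfrak E^p\lab_{\mathbf m}$ whose $n$-simplices over $V$ are the cut grids over $\Delta^n_e\times V$ for which $b$ factors through $V$.

Grady and Pavlov characterize their bordism category by axioms, listed in the introductions of \cite{GP1,GP3}. It is a functor of the geometric structure, it preserves homotopy colimits of \emph{presheaves}, and its value on a representable $p$ is $\mathfrak E^p$. Adding isotopies to a structure, as is done in \cite{G}, preserves colimits and representables. Thus we may take as the definition
\begin{equation}\label{bord}
\Bord_d^{\cS}=\hocolim_{p\to\cS}\mathfrak E^p .
\end{equation}
Symmetric monoidal $(\infty,d)$-categories form a reflective localization of the presheaves on $\Gamma\times\Delta^{\times d}$. As in \cite{G}, the \emph{deformation space} $\Fun(\mathscr C,\mathscr D)$ is the space of maps $\B\mathscr C\to\B\mathscr D$ in this localization.

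\section{Deformations of embedded bordisms}\label{secdef}

For a pointed space $Y$, let $\map_c(p,Y)$ be the smooth set whose elements over $V$ are pairs $(b,\psi)$, where $b:V\to U$ is smooth and $\psi:W_V\to Y$ is continuous with support proper over $V$.

\begin{theorem}\label{embedded}
There is an equivalence $\|\mathfrak E^p\lab\|\simeq\B\,\map_c(p,S^d\wedge\lab)$, natural in $p$ and $\lab$.
\end{theorem}

We drop $p$ and $\ell$ from the notation. A \emph{function grid} consists of $b$, $N$ and a labeling as before, together with arbitrary smooth functions $f^i_0\ge\dots\ge f^i_{m_i}$ on $N$ whose core \eqref{core} is proper over $V$. We again pass to germs along the core. For $0\le k\le d$, let $F^k$ be the multisimplicial smooth set of function grids that satisfy the following condition for every $i\le k$.
\begin{itemize}
\item[$(*_i)$] If $w\in K$ and $f^i_j(w)=0$, then $f^l_0=\dots=f^l_{m_l}$ near $w$ for all $l>i$, and $df^i_j,df^{i+1}_0,\dots,df^d_0$ are linearly independent at $w$.
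\end{itemize}
An element of $F^0_{\mathbf 0}$ is the germ of a labeled smooth map $h:N\to\RR^d$ along its zero set, which is proper over $V$. Define $Z$ in the same way with $h$ continuous. Germs along closed subsets of a manifold can be glued, so these presheaves are sheaves on all manifolds.

To prove Theorem \ref{embedded}, we show that $\|\cdot\|$ inverts each of the natural maps
\begin{equation}\label{zigzag}
\mathfrak E\longleftarrow\mathsf E\longleftarrow F^d\longrightarrow F^0\longleftarrow F^0_{\mathbf 0}\longrightarrow Z\longleftarrow\map_c(p,S^d\wedge\lab).
\end{equation}
The last three terms are constant in $\mathbf m$. For the last map, view $S^d\wedge\lab$ as $(\RR^d\times\{1,\dots,\ell\})\cup\{\infty\}$ and restrict $\psi$ to the set where it is finite.

\subsection{From cuts to functions}

\begin{lemma}\label{cuts}
The maps $\mathfrak E\leftarrow\mathsf E\leftarrow F^d$ are $\B$-equivalences in each degree $\mathbf m$.
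\end{lemma}
\begin{proof}
For each $n$, a contraction of $\Delta_e^n$ deforms the smooth set of $n$-simplices of $\mathfrak E$ onto $\mathsf E$. This settles the first map.

At a point of $K$ on a cut of direction $i$, globularity forces all cuts of later directions to pass through the point. So the conditions $(*_i)$ say that the functions define a cut grid near $K$, and that they coincide wherever globularity requires their cuts to coincide. If two elements of $F^d$ define the same cut grid, so do their convex combinations. By Lemma \ref{convex}, it remains to lift a given cut grid.

Let $w\in K$, and work in a small neighborhood that meets only the cuts through $w$. In a fixed direction these cuts are nested, hence tangent at $w$ with the same coorientation. They are therefore graphs $y=\varphi_j(z)$ in common coordinates, with $\varphi_j\le\varphi_{j+1}$. Take $f_j=y-\varphi_j(z)$ for these cuts, and $f_j=\pm1$ for the others. These functions are ordered, and cuts that coincide near $w$ receive equal functions. Patching the local choices with a single partition of unity gives a lift.
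\end{proof}

\begin{lemma}\label{constant}
If $l>k$, the degeneracy from $m_l=0$ to any $m_l$ is a $\B$-equivalence on $F^k$. In particular, $\B F^0_{\mathbf 0}\simeq\|F^0\|$.
\end{lemma}
\begin{proof}
Replace $f^l_j$ by $(1-t)f^l_j+tf^l_0$. The core can only shrink, so the homotopy is defined on germs and preserves properness. It is constant near the points to which $(*_1),\dots,(*_k)$ apply.
\end{proof}

\subsection{Removing transversality}

We compare $F^k$ with $F^{k-1}$ for $1\le k\le d$. By Lemma \ref{constant} we may take $m_l=0$ for all $l>k$. Fix $m_1,\dots,m_{k-1}$ and let $m=m_k$ vary. Then $F^k\subset F^{k-1}$ becomes an inclusion of simplicial smooth sets $R_\bullet\subset F_\bullet$.

Write an element of $F_m$ as $(e;f_0,\dots,f_m)$, where $f_j=f^k_j$ and $e$ stands for all the other data. Put $g=(f_0^{k+1},\dots,f_0^d)$, and let $A\subset N$ be the closed set where $g=0$ and $f^i_0\ge0\ge f^i_{m_i}$ for $i<k$. A \emph{singular point} of a function $f$ is a point of $A\cap\{f=0\}$ where $(f,g)$ is not a fiberwise submersion. Call $f$ \emph{regular} if it has none. Then $R_m$ consists of the elements with all $f_j$ regular. Define
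$$D_m=\{(e;f_0,\dots,f_m,f)\in F_{m+1}: f_0,\dots,f_m\text{ are regular}\},$$
with simplicial operators acting on $f_0,\dots,f_m$. Forgetting $f$, or forgetting the $f_j$, gives maps
$$R_\bullet\xleftarrow{\ \alpha\ }D_\bullet\xrightarrow{\ \omega\ }F_0 .$$

We want to apply Sard's theorem on the zero set of $g$, which may be singular. Call a zero of $g$ \emph{critical} if $dg$ is not onto there. Call an element \emph{tame} if it has a representative in which $g$ has only countably many critical zeros in each fiber. The tame elements form subsheaves $F_0^{\rm t}\subset F_0$ and $D_m^{\rm t}\subset D_m$.

\begin{lemma}\label{tame}
The inclusions $F_0^{\rm t}\subset F_0$ and $D_m^{\rm t}\subset D_m$ are $\B$-equivalences.
\end{lemma}
\begin{proof}
Let $r=d-k$. If $r=0$, everything is tame. Otherwise we check (B2). Take an element over $V$ that is tame near $T$. Shrinking $N$, we may assume that the representative witnesses tameness over a closed neighborhood $T'$ of $T$.

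Choose a closed neighborhood $N'\subset N$ of the core, proper over $V$, in which the local equalities of $(*_i)$ hold at every zero of $f^i_j$, for all $i<k$. Perturb $g$ and restrict to the interior of $N'$. The result is still an element of $F_0$ or $D_m$, provided that the new core misses the frontier of $N'$ and that the independence conditions hold on it. Over compact subsets of $V$, these requirements are $C^1$-open in $g$.

Embed $W$ in some $\RR^a$ and put $n=\dim V+1$. Let $\mathcal Q$ be the open unit ball in the space of polynomial maps $\RR^a\to\RR^r$ of degree at most $2n$. By the preceding paragraph, there is a smooth function $\mu\ge0$ on $V$, with zero set $T'$, such that $g+t\mu Q$ defines a concordance for every $Q\in\mathcal Q$.

Consider the tuples $(Q,v,w_1,\dots,w_n)$ in which $v\notin T'$ and the $w_i$ are distinct critical zeros of $g+\mu Q$ over $v$. The $1$-jets of such polynomials at $n$ distinct points can be varied independently. Being a critical zero is a condition of codimension $r+(d-r+1)=d+1$ on the $1$-jet. So the tuples form a finite union of manifolds of dimension at most
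$$\dim\mathcal Q+\dim V+nd-n(d+1)=\dim\mathcal Q-1 .$$
Hence some $Q$ occurs in no tuple, and for this $Q$ the concordance ends at a tame element.
\end{proof}

\begin{lemma}\label{cone}
The map $\omega:D^{\rm t}_\bullet\to F_0^{\rm t}$ is a stalkwise equivalence.
\end{lemma}
\begin{proof}
Fix the germ at $v\in V$ of a tame element $(e;f)$ with core $K$. Let $L$ be a finite, possibly empty, subcomplex of the fiber of $\omega$ over it. It suffices to extend the inclusion of $L$ over the cone on $L$.

Choose representatives of the nondegenerate simplices of $L$. After shrinking $V$, their data $e$ and $f$ all agree on an open neighborhood $N_0$ of $K$ that witnesses tameness. Let $\Sigma\subset K$ be the compact set of singular points of $f$ over $v$. It has two properties.
\begin{itemize}
\item No $f^i_j$ with $i<k$ vanishes on $\Sigma$. This follows from $(*_i)$.
\item Every regular function $f_j$ occurring in $L$ satisfies $f_j>f$ on $\Sigma$. Indeed, at a point of equality the function $f_j-f\ge0$ has a minimum. There $df_j=df$, and the point would be singular for $f_j$.
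\end{itemize}
So there is a smooth $\lambda:W_V\to[0,1]$ equal to $1$ on an open set $O\supset\Sigma$, whose support is a compact subset of $N_0$ on which both properties still hold. Put
$$f'=f+\epsilon\lambda .$$
For small $\epsilon>0$ we have $f_j\ge f'\ge f$ for all $f_j$ in $L$. The core of $(e;f',f)$ is closed in $K\cup\operatorname{supp}\lambda$, so it is proper and lies in $N_0$. Also $f'=f$ near the zeros of the $f^i_j$ with $i<k$.

We claim that $\epsilon$ can be chosen so that $f'$ is regular. Over $v$, the zeros of $f'$ in $A$ lie in the compact fiber of $A\cap(K\cup\operatorname{supp}\lambda)$. On the part of this fiber outside $O$, the function $f$ has no singular points, so neither has $f'$ for small $\epsilon$. Inside $O$ we have $f'=f+\epsilon$. Choose $-\epsilon$ to be a regular value of $f$ on the manifold of noncritical zeros of $g$ in $N_0$ over $v$, different from the countably many values of $f$ at the critical zeros. By Sard's theorem almost every $\epsilon$ will do. Then $f'$ has no singular points over $v$, and by properness it has none over a neighborhood of $v$.

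Thus $(e;f',f)$ is a vertex of the fiber. The rule
$$(e;f_0,\dots,f_m,f)\longmapsto(e;f_0,\dots,f_m,f',f)$$
changes neither $e$ nor the core, and it commutes with the simplicial operators. It joins $L$ to this vertex.
\end{proof}

\begin{proposition}\label{sard}
The inclusion $\|F^d\|\to\|F^0\|$ is an equivalence.
\end{proposition}
\begin{proof}
It is enough to treat $\|R\|\to\|F\|$. The homotopy $(1-t)f+tf_m$ shows, as in Lemma \ref{constant}, that $\alpha$ is a $\B$-equivalence in each degree. By Lemmas \ref{tame} and \ref{cone}, $\|\omega\|$ is an equivalence. By Lemma \ref{constant}, so is $\B F_0\to\|F\|$. Finally, the maps
$$(e;f_0,\dots,f_m,f)\longmapsto(e;f_0,\dots,f_{j-1},f,\dots,f)\in F_m,\qquad 0\le j\le m+1,$$
form a simplicial homotopy between $D_\bullet\to R_\bullet\to F_\bullet$ and $D_\bullet\to F_0\to F_\bullet$.
\end{proof}

\subsection{From functions to spheres}

\begin{lemma}\label{spheres}
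The maps $F^0_{\mathbf 0}\to Z\leftarrow\map_c(p,S^d\wedge\lab)$ are $\B$-equivalences.
\end{lemma}
\begin{proof}
Let $h:N\to\RR^d$ represent an element of $Z(V)$ with zero set $K$. Let $N'\subset N$ be a closed neighborhood of $K$ that is proper over $V$.

Suppose that $h$ is smooth over a neighborhood of $T$. Approximate it by a smooth $h'$ that equals $h$ over a smaller neighborhood and satisfies $|h'-h|<|h|$ on the frontier of $N'$. Then $(1-t)h+th'$ is a concordance on the interior of $N'$, and (B2) applies to the first map.

For the second map, choose a continuous $\chi:W_V\to[0,1]$ supported in $N'$ and equal to $1$ near $K$. Then $h/\chi$, with the given labels and with value $\infty$ where $\chi=0$, lifts $h$. Any two lifts agree near $K$, and they send the complement of $K$ to the complement of $\{0\}\times\{1,\dots,\ell\}$. Inversion identifies the latter with a wedge of $\ell$ copies of $\RR^d$, in which shortest paths are unique and depend continuously on their endpoints. Moving along these paths gives the homotopy required in Lemma \ref{convex}.
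\end{proof}

Theorem \ref{embedded} follows from Lemmas \ref{cuts}, \ref{constant} and \ref{spheres} and Proposition \ref{sard}.

\section{Passage to stable homotopy theory}\label{secstable}

A connective spectrum $J$ gives the $\Gamma$-space $\lab\mapsto\Omega^\infty(J\wedge\lab)$. This functor to presheaves on $\Gamma$ has a left adjoint $\KK$. If $X\langle0\rangle$ is a point, then $\KK X$ is the spectrum with spaces $X(S^n)$, obtained by applying $X$ to the simplicial sphere in each degree and realizing \cite[Sections~4--5]{BF}. We put
$$\M(\cS)=\KK\,\|\Bord_d^{\cS}\|.$$
A smooth spectrum is regarded as a smooth symmetric monoidal $(\infty,d)$-category by taking the $\Gamma$-space of its connective cover, constant in $\mathbf m$.

\subsection{The smooth Brown--Comenetz dual}

For a finite-dimensional real vector space $\Lambda$, let $H\underline\Lambda$ be the smooth Eilenberg--Mac\,Lane spectrum of $C^\infty(-,\Lambda)$.

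\begin{definition}\label{bc}
Let $I_{\ZZ(1)}\to H\underline\CC$ be the map induced by $\ZZ(1)=2\pi i\ZZ\subset\CC$, with constant source. The smooth spectrum $I_{\CC^\times}$ is its cofiber.
\end{definition}

For cartesian $V$, the sequence $\ZZ(1)\to C^\infty(V,\CC)\to C^\infty(V,\CC^\times)$ is an injective resolution. So $I_{\CC^\times}(V)$ is the Brown--Comenetz dual of the sphere with coefficients in $C^\infty(V,\CC^\times)$.

\begin{remark}\label{rembc}
These values and this cofiber sequence are the properties of $I_{\CC^\times}$ stated and used in \cite[Section~6.1]{G}. There the object is introduced as representing $X\mapsto\mathrm{Hom}(\tilde\pi_0X,\CC^\times)$ on sheaves of spectra. That description cannot be taken literally. It would make $\CC^\times$ an injective sheaf, whereas $H^1(\RR^3\setminus0;\CC^\times)\cong\ZZ$.
\end{remark}

\begin{lemma}\label{target}
Let $J\to J_0$ be a map of smooth spectra with constant target and with fiber $\Sigma^kH\underline\Lambda$, where $k\ge0$. Then there is a natural equivalence $\Fun(\Bord_d^{\cS},J)\simeq\map(\M(\cS),J_0)$.
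\end{lemma}
\begin{proof}
The fiber is connective, so $\Sigma^kH\underline\Lambda\to\tau_{\ge0}J\to\tau_{\ge0}J_0$ is still a cofiber sequence. Scalar multiplication contracts $\Lambda$ through homomorphisms, so $\B H\underline\Lambda=0$. Hence $\B\tau_{\ge0}J\simeq\tau_{\ge0}J_0$. Since $\Omega^\infty$ commutes with realizations of connective spectra, the deformation object of the target is the $\Gamma$-space of $\tau_{\ge0}J_0$, constant in $\mathbf m$. This object is already local, so maps into it can be computed in presheaves. The claim follows by adjunction.
\end{proof}

\subsection{The Madsen--Tillmann spectrum via Atiyah duality}

Let $\tau$ be the defining representation of $\Or(d)$, and let $\Sph^{d-\tau}$ be the spectrum of stable maps $S^\tau\to S^d$.

\begin{theorem}\label{thom}
For every geometric structure $\cS$ there is a natural equivalence
$$\M(\cS)\simeq\Fr(\cS)_+\wedge_{h\Or(d)}\Sph^{d-\tau}.$$
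\end{theorem}
\begin{proof}
Both sides preserve colimits, so it suffices to give a natural equivalence on representables. By Theorem \ref{embedded}, $\M(p)$ is $\KK\B\,\map_c(p,S^d\wedge-)$. Extending maps by the base point along embeddings of $\RR^d$ gives a natural map
\begin{equation}\label{assembly}
\bigl(\iota^*p\times\map_c(\RR^d,S^d\wedge-)\bigr)\hq\Or(d)\longrightarrow\map_c(p,S^d\wedge-).
\end{equation}
Applying $\KK\B$ gives $a_p:\Fr(p)_+\wedge_{h\Or(d)}\M(\RR^d)\to\M(p)$. We show that $\M(\RR^d)\simeq\Sph^{d-\tau}$ and that $a_p$ is an equivalence.

Let $X$ be a finite pointed complex of dimension at most $d$, and let $Y_\bullet$ be a simplicial pointed space with $(d-1)$-connected terms. Then
\begin{equation}\label{realize}
|\map_*(X,Y_\bullet)|\simeq\map_*(X,|Y_\bullet|).
\end{equation}
This follows by induction on the dimension and the number of cells. Attaching a $j$-cell to $X$ produces a pullback over the spaces $\map(S^{j-1},Y_\bullet)$, which are connected. Realization preserves such pullbacks \cite[Theorem~B.4]{BF}.

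Suppose first that $U$ is a point. By (B1), $\B\,\map_c(W,Y)$ is the colimit of the spaces $\map_*(C/\partial C,Y)$ over the compact submanifolds $C\subset W$ of codimension zero. Apply \eqref{realize} with $Y_\bullet=S^d\wedge S^n_\bullet$. It shows that the $n$th space of $\M(W)$ is the space of compactly supported maps $W\to S^{d+n}$. Thus $\M(W)$ is the spectrum of compactly supported stable maps $W\to S^d$. In particular $\M(\RR^d)\simeq\Sph^{d-\tau}$, equivariantly.

That $a_W$ is an equivalence is now Atiyah duality \cite{At}, with the usual proof. Both sides satisfy Mayer--Vietoris and preserve increasing unions of open sets, and $a_{\RR^d}$ is an equivalence by Lemma \ref{frames}. One passes from convex open subsets of $\RR^d$ to all open subsets of $\RR^d$, and then to unions of charts.

The case of a product $W\times U\to U$ with $U$ cartesian follows, since both sides of \eqref{assembly} are merely multiplied by $U$. For general $p$, let $\mathcal P$ be the poset of open subobjects $p':W'\to U'$ of $p$ that are isomorphic to such products. Given $u\in U$ and a compact set $C\subset p^{-1}(u)$, Ehresmann's argument provides arbitrarily small $p'\in\mathcal P$ with $u\in U'$ and $C\subset W'$. These $p'$ therefore form a contractible poset. On stalks, the homotopy fibers of
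$$\hocolim_{p'\in\mathcal P}\map_c(p',Y)\longrightarrow\map_c(p,Y)$$
are nerves of posets of this kind, with $C$ a fiber of the support. So this map is a stalkwise equivalence. The same holds for frame bundles, with $C$ a point. Hence $a_p$ is the colimit of the equivalences $a_{p'}$.
\end{proof}

\section{Invertible field theories}\label{secmain}

\subsection{Deformation spaces of invertible theories}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{thom} and Proposition \ref{three},
$$\M(\cS)\simeq(\Or(d)\hq H_d)_+\wedge_{h\Or(d)}\Sph^{d-\tau}\simeq(\Sph^{d-\rho_d})_{hH_d}=\Sigma^dMTH_d .$$
Now apply Lemma \ref{target} to the map $\Sigma^dI_{\CC^\times}\to\Sigma^{d+1}I_{\ZZ(1)}$, whose fiber is $\Sigma^dH\underline\CC$.
\end{proof}

\subsection{Reflection positivity}

Let $d\ge1$, and let $s$ be the reflection that reverses the basis vector $e_d$. A stable symmetry type provides the following data \cite[Section~2 and Proposition~3.13]{FH}; see also \cite[Section~7.3]{G}.
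\begin{itemize}
\item Compact Lie groups $H_n$ with maps $\rho_n:H_n\to\Or(n)$ whose images contain $\mathrm{SO}(n)$, such that $H_n=\rho_{n+1}^{-1}(\Or(n))$.
\item Compatible involutions $\phi$ of the $H_n$ for $n\ge d$, which cover conjugation by $s$ and fix $\rho_n^{-1}(\Or(e_d^\perp))$ pointwise.
\end{itemize}
By definition $MTH=\hocolim_n\Sigma^nMTH_n$. Put $\widehat H_n=H_n\rtimes_\phi\ZZ/2$, and extend $\rho_n$ to $\hat\rho_n$ by sending the generator to $s$. Let $\sigma$ be the sign representation of $\ZZ/2$.

Let $\cS_n$ stand for one of $\cH_n$, $\cH_n^\nabla$, $\cH_n^{\rm fl}$. The pair $(\phi,s)$ defines an involution $\beta$ of $\cS_d$. In the notation of Proposition \ref{three}, it acts by $\theta\mapsto\theta s$ on frames, and by $\phi$ on gauge transformations and connections. Hence $\Fr(\cS_d)_{h\ZZ/2}\simeq\Or(d)\hq\widehat H_d$. Taking products with $\RR$ gives maps $\cS_{d-1}(p)\to\cS_d(p\times\RR)$. Since $\phi$ fixes $H_{d-1}$, these maps are invariant under $\beta$ combined with the reflection of $\RR$. The \emph{cylinder} on a $(d-1)$-dimensional bordism is its product with $\RR$, with all cuts in direction $d$ placed at $0\in\RR$.

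\begin{lemma}\label{cylinder}
Let $\xi=\RR^{d-1}+\sigma-\hat\rho_d$. The cylinder induces an equivariant map
$$\M(\cS_{d-1})\longrightarrow S^{\sigma-1}\wedge\M(\cS_d)^\beta,$$
with the trivial action on the source. On homotopy orbits it is the map of Thom spectra
$$B(H_{d-1}\times\ZZ/2)^\xi\longrightarrow B\widehat H_d^{\,\xi}$$
induced by the inclusion of groups. On the source, $\xi$ is identified with $\RR^{d-1}-\rho_{d-1}$ by canceling $\sigma$.
\end{lemma}
\begin{proof}
Let $\dagger$ reverse the order and the coorientation of the cuts in direction $d$. It covers the reversal of the last copy of $\Delta$, so it acts on $\M(\cS)$, naturally in $\cS$. It acts on all of \eqref{zigzag}: by $f^d_j\mapsto-f^d_{m_d-j}$ on function grids, and by $s$ on the targets $\RR^d$ and $S^d$. So Theorem \ref{thom} gives
$$\M(\cS_d)^{\beta\dagger}\simeq\Fr(\cS_d)^\beta_+\wedge_{h\Or(d)}\Sph^{d-1+\sigma-\tau}\simeq S^{\sigma-1}\wedge\M(\cS_d)^\beta,$$
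and the homotopy orbits of this spectrum are $B\widehat H_d^{\,\xi}$. On a cylinder, reflecting $\RR$ has the same effect on the cuts as $\dagger$. Hence the cylinder map is invariant under $\beta\dagger$.

The cylinder is also defined on all of \eqref{zigzag}. On function grids it takes every $f^d_j$ to be the coordinate of $\RR$. On the last term it is $\psi\mapsto\psi\wedge\kappa$, where $\kappa:\RR\to S^\sigma$ is an odd collapse map that is the identity near $0$. It is compatible with \eqref{assembly} through
$$(e,\psi)\longmapsto(e\times\mathrm{id}_\RR,\ \psi\wedge\kappa),$$
which is equivariant along $\Or(d-1)\times\ZZ/2\subset\Or(d)$. On the spaces of Proposition \ref{three} this is the inclusion $\Or(d-1)\hq H_{d-1}\to\Or(d)\hq H_d$. On spheres it is the smash product with $\kappa$, which is equivariantly homotopic to the identity of $S^\sigma$. Passing to homotopy orbits gives the stated map.
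\end{proof}

We now recall the targets from \cite[Section~6.3]{FH} and \cite[Section~7.3]{G}. Put $I=\Sigma^{d+1}I_{\ZZ(1)}$ and $J=\Sigma^dI_{\CC^\times}$. The real structure on $I$ is $I^\gamma=S^{1-\sigma}\wedge I$. It acts by $-1$ on rational homotopy, as conjugation does on $\ZZ(1)$. So Definition \ref{bc} yields an action $\gamma'$ on $J$ and an equivariant fiber sequence $\Sigma^dH\underline\CC\to J^{\gamma'}\to I^\gamma$. The Hermitian and positive targets are
$$J_{\rm Herm}=(S^{\sigma-1}\wedge J^{\gamma'})^{h\ZZ/2},\qquad J_{\rm pos}=J_{\rm Herm}\times_{I^{B\ZZ/2_+}}I .$$
They map to $I^{B\ZZ/2_+}$ and to $I$ respectively, both with fiber $\Sigma^dH\underline{i\RR}$. Lemma \ref{target} therefore identifies the deformation spaces of reflection theories, Hermitian theories and positive theories as
\begin{align*}
\mathscr I_{\rm ref}&:=\Fun\bigl((\Bord_d^{\cS_d})^\beta,J^{\gamma'}\bigr)^{h\ZZ/2}\simeq\map\bigl((S^{\sigma-1}\wedge\M(\cS_d)^\beta)_{h\ZZ/2},I\bigr),\\
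\mathscr I_{\rm Herm}&:=\Fun(\Bord_{d-1}^{\cS_{d-1}},J_{\rm Herm})\simeq\map(\M(\cS_{d-1})\wedge B\ZZ/2_+,I),\\
\mathscr I_{\rm pos}&:=\Fun(\Bord_{d-1}^{\cS_{d-1}},J_{\rm pos})\simeq\map(\M(\cS_{d-1}),I).
\end{align*}
By Lemma \ref{cylinder}, restriction to cylinders is a map $\mathscr I_{\rm ref}\to\mathscr I_{\rm Herm}$.

\begin{definition}[after {\cite[Definition~8.8]{FH}}]
The deformation space of \emph{reflection positive} theories is the homotopy pullback
$$\mathscr I_{\rm ref,pos}=\mathscr I_{\rm ref}\times_{\mathscr I_{\rm Herm}}\mathscr I_{\rm pos}.$$
\end{definition}

\begin{remark}\label{remtwist}
We have $I^{B\ZZ/2_+}\simeq I\times(\Sigma^{-1}I^\gamma)^{h\ZZ/2}$. So $\mathscr I_{\rm ref,pos}$ is also the homotopy fiber of a map from $\mathscr I_{\rm ref}$ to the real $(d-1)$-dimensional theories, whose target is $(\Sigma^{d-1}I^{\gamma'}_{\CC^\times})^{h\ZZ/2}$. This is the form \cite[(8.14)]{FH} that Grady adopts. In \cite{G} the cylinder is treated as invariant under $\beta$ alone, and the target is printed with $\Sigma^d$. The twist by $S^{\sigma-1}$ is needed, however, because $\beta$ acts by $-1$ on $\pi_0\Sigma^dMT\mathrm{SO}_d\cong\ZZ$.
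\end{remark}

\begin{remark}\label{remone}
If $d=1$ and $H$ maps into $\mathrm{SO}$, then a point has two orientations and the group $H_0$ sees only one. Positivity must be imposed on both. That is, $BH_0$ is to be read as the homotopy fiber of $BH\to B\Or$. This is the space $(X_0)_{hG}$ in the proof below, which also supplies the map from its product with $B\ZZ/2$ to $B\widehat H_1$. With only one orientation the theorem would fail for $H=\mathrm{SO}$, giving $\ZZ/2$ in place of $0$.
\end{remark}

\subsection{The Freed--Hopkins conjecture}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{cylinder}, $\mathscr I_{\rm ref,pos}\simeq\map(\mathsf P,I)$, where $\mathsf P$ is the pushout of
\begin{equation}\label{span}
BH_{d-1}^{\,\RR^{d-1}-\rho_{d-1}}\longleftarrow B(H_{d-1}\times\ZZ/2)^\xi\longrightarrow B\widehat H_d^{\,\xi}.
\end{equation}
The homotopy groups of $I$ vanish above degree $d+1$. So it suffices to join $\mathsf P$ to $MTH$ by maps whose cofibers are $(d+3)$-connective.

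Fix $k\ge3$ and put $n=d+k$. Write $\RR^n=E\oplus\sigma$ with $E=e_d^\perp$, and let $G=\rho_n^{-1}(\Or(E))$. This is a conjugate of $H_{n-1}$, and $G\times\ZZ/2\subset\widehat H_n$. Let
$$X=\widehat H_n/\widehat H_d$$
be the Stiefel manifold of isometric embeddings $\RR^k\to E\oplus\sigma$. The fixed set $X_0$ of $\ZZ/2$ consists of the embeddings into $E$. It equals $G/H_{d-1}$ except in the case of Remark \ref{remone}, so $(X_0)_{hG}=BH_{d-1}$ in all cases. The right-hand map in \eqref{span} lies over the composite
$$(X_0)_{h(G\times\ZZ/2)}\longrightarrow X_{h(G\times\ZZ/2)}\longrightarrow X_{h\widehat H_n}=B\widehat H_d .$$
The second of these maps has fiber $H_n/G=S^{n-1}$. Let $\mathsf P'$ be the pushout \eqref{span} with $X_{h(G\times\ZZ/2)}$ in place of $B\widehat H_d$. Then the cofiber of $\mathsf P'\to\mathsf P$ is $n$-connective.

Over $X$, the representation $\hat\rho_d$ gives the bundle of orthogonal complements, so $\hat\rho_d\oplus\RR^k=E\oplus\sigma$. Canceling $\sigma$ identifies $\xi$ with $\RR^{n-1}-E$, which is pulled back from $BG$. Over $X_0$ this is the same cancellation as in \eqref{span}. Therefore
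$$\mathsf P'\simeq Y_+\wedge_{hG}\Sph^{n-1-E},\qquad Y=\hocolim\bigl(X_0\leftarrow X_0\times B\ZZ/2\to X_{h\ZZ/2}\bigr).$$
Since $\ZZ/2$ acts freely off $X_0$, the space $Y$ is equivalent to the strict orbit space $X/(\ZZ/2)$.

We claim that $Y$ is $2d$-connected. A point of $X$ is a pair of linear maps $a:\RR^k\to E$ and $c:\RR^k\to\sigma$ with $a^Ta+c^Tc=1$, and $a$ determines $c$ up to sign. So the orbit space is the set of $a$ whose singular values $\lambda_1\ge\dots\ge\lambda_k$ satisfy $\lambda_1=\dots=\lambda_{k-1}=1$. It is a retract of
$$\Omega=\{a\in\mathrm{Hom}(\RR^k,E):\dim\ker a\le1\}.$$
Indeed, the continuous map $a\mapsto a\cdot\max(\sqrt{a^Ta},\lambda_{k-1})^{-1}$, defined by functional calculus, replaces each $\lambda_i$ by $\min(1,\lambda_i/\lambda_{k-1})$. Since $\dim E=k+d-1$, the maps with $j$-dimensional kernel form a submanifold of codimension $j(j+d-1)$. The complement of $\Omega$ thus has codimension $2d+2$ in a vector space. Hence $\Omega$ and $Y$ are $2d$-connected.

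Collapsing $Y$ to a point now gives maps
$$\mathsf P'\longrightarrow(\Sph^{n-1-E})_{hG}\simeq\Sigma^{n-1}MTH_{n-1}\longrightarrow MTH .$$
The first cofiber is $(2d+2)$-connective. The second is $n$-connective, because $BH_j\to BH_{j+1}$ has fiber $S^j$. Both $2d+2$ and $n$ are at least $d+3$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} A.~Amabel, A.~Debray and P.~J.~Haine, \emph{Differential cohomology: categories, characteristic classes, and connections}, arXiv:2109.12250.

\bibitem{At} M.~F.~Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{Ay} D.~Ayala, \emph{Geometric cobordism categories}, arXiv:0811.2280.

\bibitem{BG} J.~C.~Becker and D.~H.~Gottlieb, \emph{Spaces of local vector fields}, Contemp. Math. \textbf{227} (1999), 21--28.

\bibitem{BBP} D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov, \emph{Classifying spaces of infinity-sheaves}, arXiv:1912.10544.

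\bibitem{BM} M.~B\"okstedt and I.~Madsen, \emph{The cobordism category and Waldhausen's $K$-theory}, arXiv:1102.4155.

\bibitem{BF} A.~K.~Bousfield and E.~M.~Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. \textbf{658}, Springer, 1978, 80--130.

\bibitem{Bu} S.~Bunk, \emph{The $\RR$-local homotopy theory of smooth spaces}, J. Homotopy Relat. Struct. \textbf{17} (2022), 593--650.

\bibitem{DS} A.~S.~Dubey and L.~Stehouwer, \emph{The $J$-homomorphism from localising the cobordism hypothesis}, arXiv:2611.19615.

\bibitem{FH} D.~S.~Freed and M.~J.~Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. \textbf{25} (2021), 1165--1330.

\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem{G} D.~Grady, \emph{Deformation classes of invertible field theories and the Freed--Hopkins conjecture}, arXiv:2310.15866.

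\bibitem{GP1} D.~Grady and D.~Pavlov, \emph{Extended field theories are local and have classifying spaces}, arXiv:2011.01208.

\bibitem{GP2} D.~Grady and D.~Pavlov, \emph{The geometric cobordism hypothesis}, arXiv:2111.01095.

\bibitem{GP3} D.~Grady and D.~Pavlov, \emph{Higher categories of bordisms with geometric structures}, arXiv:2605.03453.

\bibitem{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem{SP} C.~Schommer-Pries, \emph{Invertible topological field theories}, arXiv:1712.08029.

\end{thebibliography}

\end{document}
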